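\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\pa}[1]{\left( #1 \right)}
\newcommand{\kac}{\mathbb{S}^{N-1}\big(\sqrt{N}\big)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fb}{\bar f}
\numberwithin{equation}{section}

\title[Subadditivity Of The Entropy On The Sphere]{A Short Proof Of The Asymptotic Subadditivity Of The Entropy On The Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Einav showed that, under moment and Fisher information bounds, the entropy on a high dimensional sphere is subadditive up to a factor that tends to one. We prove this by forgetting two coordinates, which turns the uniform measure on the sphere into the uniform measure on a ball. The argument needs no optimal transportation, improves the rate of convergence, and recovers the original explicit error terms.
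\end{abstract}

\section{Introduction.}\label{sec: intro}
Statistical mechanics offers two descriptions of $N$ free particles on the line in equilibrium. The micro-canonical one is the uniform probability measure $d\sigma^N$ on $\kac$. The canonical one is the Gaussian measure on $\R^N$ with density $\gamma_N=\gamma^{\otimes N}$, where $\gamma(v)=(2\pi)^{-1/2}e^{-v^2/2}$. By the equivalence of ensembles, an observable of a fixed number of particles cannot tell the two apart as $N$ goes to infinity. The entropy involves every particle, and it can.

Throughout the paper $N\geq 2$, and $F_N$ is a probability density with respect to $d\sigma^N$.
\begin{definition}
The relative entropy of two probability densities on $\R^d$, and the entropy on the sphere, are
\[
H(f|g)=\int_{\R^d} f\log\frac{f}{g}\,dv,\qquad H_N(F_N)=\int_{\kac}F_N\log F_N\,d\sigma^N .
\]
\end{definition}
\begin{definition}
The marginal on the line $f_j$ is the Lebesgue density of $v_j$ under $F_Nd\sigma^N$. The marginal on the sphere $F_j^{(N)}$ is the average of $F_N$ over the orthogonal maps that fix the $j$-th basis vector. It is a function of $v_j$ alone.
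\end{definition}
In the canonical setting the entropy is subadditive: the relative entropies, with respect to $\gamma$, of the marginals of a density $G$ on $\R^N$ add up to at most $H(G|\gamma_N)$. Carlen, Lieb and Loss found that the sphere behaves differently (see also \cite{BCM}).
\begin{theorem}[\cite{CLL}]
For every $F_N$ one has $\sum_{j=1}^N H_N\big(F_j^{(N)}\big)\leq 2H_N(F_N)$, and $2$ is the best possible constant.
\end{theorem}
In \cite{Einav}, Einav gave conditions under which $2$ can be replaced by a factor that tends to $1$. Our purpose is to give a short and elementary proof of his results. They involve the following quantities.
\begin{definition}
The Fisher informations on the line and on the sphere are
\[
I(f)=\int_\R\frac{(f')^2}{f}\,dv,\qquad I_N(F_N)=\int_{\kac}\frac{\abs{\nabla_{\mathbb S}F_N}^2}{F_N}\,d\sigma^N .
\]
As usual, they are infinite unless the square root of the density lies in $H^1(\R)$ or $H^1\big(\kac\big)$ respectively. With $\fb=\frac1N\sum_j f_j$, we also set
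\[
m_s=\int\abs{v}^s\fb\,dv,\qquad P_r=\int\pa{1-\frac{v^2}{N}}^{-r}\fb\,dv,
\]
\[
\mathcal I=\frac1N\sum_{j=1}^N I(f_j),\qquad L=\frac1N\sum_{j=1}^N\Norm{f_j}_\infty .
\]
\end{definition}
Our main inequality assumes only that the marginals are bounded.
\begin{theorem}\label{thm: main}
If $L<\infty$ then
\begin{equation}\label{eq: main}
\sum_{j=1}^N H_N\big(F_j^{(N)}\big)\leq H_N(F_N)+m_4\log\pa{64N^4L^3}.
\end{equation}
\end{theorem}
Since $L$ appears only under a logarithm, any polynomial bound on it is enough. This yields both main theorems of \cite{Einav}, with a better rate.
\begin{theorem}\label{thm: rate}
Let $(F_N)$ be a family with $\A_k=\sup_N m_k<\infty$ for some $k>2$, and with $H_N(F_N)\geq C_HN$ for some $C_H>0$. Assume one of the following:\\
$(i)$ $\A_I=\sup_N\mathcal I<\infty$.\\
$(ii)$ $I_N(F_N)\leq C_IN$ for all $N$, and $\A^P_q=\sup_N P_{q/(q-2)}<\infty$ for some $2<q<k$.\\
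Then
\begin{equation}\label{eq: multiplicative}
\sum_{j=1}^N H_N\big(F_j^{(N)}\big)\leq\pa{1+\frac{e_N}{C_H}}H_N(F_N),
\end{equation}
with $e_N=O\big(N^{1-\min(k,4)/2}\log N\big)$.
\end{theorem}
The errors in \cite{Einav} never decay faster than $N^{-1/4}$, while ours is $O(\log N/N)$ once $k\geq4$. They are, however, explicit in all the parameters, so we recover them in that form as well.
\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{Einav}}]\label{thm: explicit}
There are absolute constants $C_1,C_2>0$ with the following property. In the setting of Theorem \ref{thm: rate}, let
\[
K=\pa{1+\frac{c_k}{2}}^{\frac1k}(1+\A_k)^{\frac1k},\qquad c_k=\sup_N\pa{\frac2N}^{\frac k2}\frac{\Gamma\pa{\frac{N+k}2}}{\Gamma\pa{\frac N2}}.
\]
In case $(i)$, for any $0<\beta<\frac k2-1$ and $1<p<\min\pa{\frac{k+1}3,\frac k2}$, inequality \eqref{eq: multiplicative} holds with
\begin{equation}\label{eq: error I}
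e_N=\frac{C_1}{N}+\frac{4C_2K(\A_I-1)^{\frac12}}{(2N)^{\frac14-\frac1{2k}}}+\frac{\A_k}{2N^{\frac k2-1-\beta}}
+\frac{\kappa_p\,\A_I^{\frac{p-1}{2p}}\A_k^{\frac1p}}{2\pa{1-N^{-\beta}}^{\frac k{2p}}N^{\frac12\pa{\frac{k+1}p-3}}},
\end{equation}
where $\kappa_p$ is the norm of $\log(1-y^2)$ in $L^{p/(p-1)}(-1,1)$. In case $(ii)$ it holds with
\begin{equation}\label{eq: error II}
e_N=\frac{C_1}{N}+\frac{2^{\frac32+\frac2q}C_2K}{(2N)^{\frac1{2q}-\frac1{2k}}}\pa{(2C_I+2)^{\frac q{2(q-1)}}\pa{\A^P_q}^{\frac{q-2}{2(q-1)}}+2}^{\frac q{q-1}}.
\end{equation}
\end{theorem}
The original form of \eqref{eq: error II} has two more terms, both positive for $N\geq4$, which we do not need.

The proof in \cite{Einav} extends $F_N$ to $\R^N$, computes the marginals of the extension, estimates their Wasserstein distances from the $f_j$, and applies two versions of the HWI inequality. We go down in dimension instead. Any $N-2$ coordinates of a uniform point on the sphere are uniform in a ball, and there the ordinary subadditivity of the entropy applies to the $f_j$ themselves. What remains is to change the reference measure on the line, which takes one application of Jensen's inequality.

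The ingredients have a history. The projection property goes back to Archimedes, and the underlying formula for the marginals of $d\sigma^N$ is the one Diaconis and Freedman \cite{DF} used to compare them with Gaussians. Averaging over the omitted coordinates is familiar from Han's inequality \cite{Han}. The change of reference measure follows \cite[Lemma 4.1]{Einav}, and the use of $\Norm{f_j}_\infty$ and H\"older's inequality near the poles comes from \cite[Lemma 4.2]{Einav}. Our Lemma \ref{lem: ball} is a finite $N$ counterpart of the asymptotic lower bound on $H_N(F_N)/N$ in \cite[Theorem 12]{CCRLV}; see \cite{CT,HM} for later work on that bound and on entropic chaos.

The interest in \eqref{eq: multiplicative} comes from Kinetic Theory. As explained in \cite{Einav}, the factor $2$ leads to Villani's lower bound $2/(N-1)$ on the entropy production constant of Kac's model \cite{Villani}, and a factor close enough to $1$ would lead to a bound independent of $N$. Gao, Wang and Xia \cite{GWX} have shown that Villani's bound is exact, so any such improvement must restrict the class of densities.

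Section \ref{sec: ball} contains the projection argument and Section \ref{sec: reference} the change of reference measure. The three theorems are proved in Section \ref{sec: proofs}. Section \ref{sec: final} shows how the hypotheses can be weakened, with one computation left to the Appendix.

\section{The Entropy Relation - From The Sphere To The Ball.}\label{sec: ball}
We assume from now on that $H_N(F_N)<\infty$, since otherwise there is nothing to prove. As $\abs{v}^2=N$ on the sphere,
\begin{equation}\label{eq: moments}
m_2=1,\qquad 1\leq m_s\quad\text{and}\quad m_{s+2}\leq Nm_s\quad\text{for } s\geq2 .
\end{equation}
In particular, the sum of the Gaussian entropies of the marginals is
\begin{equation}\label{eq: S}
S=\sum_{j=1}^N H(f_j|\gamma)=\sum_{j=1}^N\int f_j\log f_j\,dv+\frac N2\log(2\pi e)\geq0 .
\end{equation}
Recall that under $d\sigma^N$ any $n<N$ coordinates have a density on $\R^n$ proportional to $(N-\abs{y}^2)^{(N-n-2)/2}$ for $\abs{y}<\sqrt N$. For $n=N-2$ this density is constant.
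\begin{lemma}\label{lem: ball}
If $S<\infty$ then
\begin{equation}\label{eq: ball}
S\leq H_N(F_N)+\frac2NS+\frac12\log\frac N2 .
\end{equation}
\end{lemma}
\begin{proof}
The case $N=2$ is trivial. Let $N\geq3$, and let $B$ be the ball of radius $\sqrt N$ in $\R^{N-2}$. Fix a set $J$ of $N-2$ indices, and let $g$ be the density of $(v_j)_{j\in J}$ under $F_Nd\sigma^N$. Relative entropy decreases when we pass to a marginal, and $H\big(g\,|\bigotimes_{j\in J}f_j\big)\geq0$. Therefore
\[
H_N(F_N)\geq\log\abs{B}+\int g\log g\geq\log\abs{B}+\sum_{j\in J}\int f_j\log f_j .
\]
Put $t=N/2$. Averaging over $J$ and using \eqref{eq: S} gives
\[
H_N(F_N)\geq\log\abs{B}+\pa{1-\frac2N}S-(t-1)\log(2\pi e).
\]
For $t\geq\frac32$, Stirling's bound gives $\Gamma(t)\leq\sqrt{2\pi}\,t^{t-\frac12}e^{-t+\frac1{12t}}\leq t^{t-\frac12}e^{1-t}$. Hence $\abs{B}=(2\pi t)^{t-1}/\Gamma(t)\geq(2\pi e)^{t-1}/\sqrt t$, and \eqref{eq: ball} follows.
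\end{proof}
By \eqref{eq: S} and the concavity of the logarithm, $0\leq\frac2NS\leq\log(2\pi eL^2)$. Thus, when $L<\infty$,
\begin{equation}\label{eq: ball L}
S-H_N(F_N)\leq\frac12\log\frac N2+\log\pa{2\pi eL^2},
\end{equation}
and the right hand side is non-negative.

\section{The Entropy Relation - Changing The Reference Measure.}\label{sec: reference}
We now compare $S$ with the entropies of the marginals on the sphere. For $\abs{v}<\sqrt N$ write
\[
x=\frac{v^2}N,\qquad \ell=-\log(1-x).
\]
The density of one coordinate under $d\sigma^N$ is
\[
\rho(v)=\rho(0)(1-x)^{\frac{N-3}2},\qquad\rho(0)=\frac{\Gamma\pa{\frac N2}}{\sqrt{\pi N}\,\Gamma\pa{\frac{N-1}2}}.
\]
We have $f_j=\rho F_j^{(N)}$, and so $H_N\big(F_j^{(N)}\big)=H(f_j|\rho)$.
\begin{lemma}\label{lem: reference}
Let $R=\frac{m_4}2+\frac1{2N}\int v^6\ell\,\fb\,dv$. Then
\begin{equation}\label{eq: reference}
\sum_{j=1}^N H_N\big(F_j^{(N)}\big)\leq S+R,
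\end{equation}
and for every $r>0$
\begin{equation}\label{eq: jensen}
R\leq\frac{m_4}2+\frac{m_6}{2rN}\log\pa{N^3P_r}.
\end{equation}
\end{lemma}
\begin{proof}
By log-convexity, $\frac{N-1}2\Gamma\pa{\frac{N-1}2}=\Gamma\pa{\frac{N+1}2}\leq\sqrt{N/2}\;\Gamma\pa{\frac N2}$. Hence $\log\frac{\gamma(0)}{\rho(0)}\leq\log\frac N{N-1}\leq\frac3{2N}$. The power series of $\ell$ shows that $0\leq\ell-x\leq x^2+x^3\ell$. Consequently
\[
\log\frac{\gamma(v)}{\rho(v)}=\log\frac{\gamma(0)}{\rho(0)}-\frac32x+\frac{N-3}2(\ell-x)\leq\frac{3(1-v^2)}{2N}+\frac N2\pa{x^2+x^3\ell}.
\]
Integrating against $\sum_jf_j=N\fb$ and using $m_2=1$ gives \eqref{eq: reference}.

Next, Jensen's inequality for the probability density $v^6\fb/m_6$ gives
\[
\int v^6\ell\,\fb\,dv\leq\frac{m_6}r\log\pa{\frac1{m_6}\int\frac{v^6\fb}{(1-x)^{r}}\,dv}.
\]
Since $v^6\leq N^3$ and $m_6\geq1$, this proves \eqref{eq: jensen}.
\end{proof}
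Note that $1\leq P_{1/2}\leq L\int(1-x)^{-1/2}dv=\pi\sqrt NL$. The choice $r=\frac12$ therefore yields
\begin{equation}\label{eq: jensen L}
R\leq\frac{m_4}2+\frac{m_6}N\log\pa{\pi N^{\frac72}L},
\end{equation}
with a non-negative logarithm.

\section{Proof of the Main Theorems.}\label{sec: proofs}
Let $\Delta=\sum_jH_N\big(F_j^{(N)}\big)-H_N(F_N)$. By \eqref{eq: reference},
\begin{equation}\label{eq: split}
\Delta\leq\big(S-H_N(F_N)\big)+R .
\end{equation}
\begin{proof}[Proof of Theorem \ref{thm: main}]
Add \eqref{eq: ball L} and \eqref{eq: jensen L}. Since $1\leq m_4$ and $m_6/N\leq m_4$, we get
\[
\Delta\leq m_4\log\pa{\sqrt2\,\pi^2e^{\frac32}N^4L^3},
\]
and $\sqrt2\,\pi^2e^{3/2}<64$.
\end{proof}
Either kind of Fisher information supplies a bound on $L$.
\begin{lemma}\label{lem: L}
We have $L\leq\sqrt{\mathcal I}$ and $L\leq\big(\sqrt{I_N(F_N)}+\sqrt N\big)P_1$.
\end{lemma}
\begin{proof}
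The first bound is the average of $\Norm{f_j}_\infty\leq\int\abs{f_j'}\leq\sqrt{I(f_j)}$.

For the second, assume its right hand side is finite. We work on $(-\sqrt N,\sqrt N)$, and put $w=1-v^2/N$ and $p_j=\int f_j/w\,dv\geq1$. Since $1/w$ is not integrable, $\inf f_j=0$, so again $\Norm{f_j}_\infty\leq\int\abs{f_j'}$. The function $F_j^{(N)}$ is an average of $F_N$ over isometries that preserve $v_j$, and $\abs{\nabla_{\mathbb S}v_j}^2=w(v_j)$. Thus
\[
\int\big|\big(F_j^{(N)}\big)'\big|\,\rho\,dv\leq\int_{\kac}\frac{\abs{\nabla_{\mathbb S}F_N}}{\sqrt{w(v_j)}}\,d\sigma^N\leq\sqrt{I_N(F_N)\,p_j}.
\]
Moreover $\abs{\rho'}\leq\sqrt N\rho/w$. Differentiating $f_j=\rho F_j^{(N)}$, we conclude that $\int\abs{f_j'}\leq\big(\sqrt{I_N(F_N)}+\sqrt N\big)p_j$. It remains to average over $j$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm: rate}]
Since $N\leq H_N(F_N)/C_H$, inequality \eqref{eq: multiplicative} holds whenever $\Delta\leq Ne_N$. In both cases Lemma \ref{lem: L} gives $L=O(\sqrt N)$, where in case $(ii)$ we use $P_1\leq\A_q^P$. By Theorem \ref{thm: main}, $\Delta\leq O(m_4\log N)$. Finally, $m_4\leq N^{2-k/2}\A_k$ if $k\leq4$, and $m_4\leq\A_k^{4/k}$ if $k\geq4$.
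\end{proof}
To obtain the particular expressions \eqref{eq: error I} and \eqref{eq: error II}, we return to \eqref{eq: split} and keep track of the parameters. The factor $(\A_I-1)^{1/2}$, which may be small, calls for one classical fact. This is Stam's inequality \cite{Stam}: a probability density $f$ on $\R$ with finite variance satisfies $\int f\log f\leq\frac12\log\frac{I(f)}{2\pi e}$.
\begin{proof}[Proof of Theorem \ref{thm: explicit}]
Again it suffices to show that $\Delta\leq Ne_N$. Below, $C$ denotes absolute constants. Jensen's inequality for the probability density $v^2\fb$ gives
\[
\pa{\frac{m_6}{N^2}}^{\frac k2}\leq\int x^kv^2\fb\,dv\leq\int x^{\frac k2-1}v^2\fb\,dv=N^{1-\frac k2}m_k .
\]
Together with $m_4^2\leq m_2m_6$, this shows that
\begin{equation}\label{eq: m6}
\frac{m_6}N\leq m_4\leq\sqrt{m_6}\leq KN^{\frac12+\frac1k}.
\end{equation}

$(i)$ Let $D=\mathcal I-1\leq\A_I-1$. By \eqref{eq: S} and Stam's inequality, $0\leq\frac2NS\leq\log(1+D)\leq\min(D,\sqrt D)$. Combining Lemma \ref{lem: ball} with $H_N(F_N)\geq0$, we find that
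\[
S-H_N(F_N)\leq\frac2NS+\min\pa{S,\frac12\log N}\leq\sqrt D+\frac12\sqrt{ND\log N}\leq2\sqrt D\,N^{\frac34}.
\]
This is absorbed by the second term of $Ne_N$, and it remains to bound $R$.

If $k\leq4$, then $x^2$ and $x^{3p}$ are at most $x^{k/2}$. H\"older's inequality and $\fb\leq L\leq\sqrt{\A_I}$ give
\[
R=\frac{N^2}2\int\pa{x^2+x^3\ell}\fb\,dv\leq\frac{\A_k}{2N^{\frac k2-2}}+\frac{N^2}2\pa{\frac{\A_k}{N^{k/2}}}^{\frac1p}\pa{N\A_I}^{\frac{p-1}{2p}}\kappa_p ,
\]
which is at most the sum of the last two terms of $Ne_N$.

If $k>4$, let $s_j=f_j'/f_j+v$. Integration by parts shows that, for odd $n$,
\[
\frac1N\sum_{j=1}^N\int s_j^2f_j\,dv=D,\qquad\frac1N\sum_{j=1}^N\int v^ns_jf_j\,dv=m_{n+1}-nm_{n-1}.
\]
Put $\eta=\sqrt{Dm_6}$. The Cauchy-Schwarz inequality for $n=3$ and $n=5$, with $m_{10}\leq N^2m_6$, yields $m_4\leq3+\eta$ and $m_6\leq5m_4+N\eta$. In particular $m_6/N\leq15/N+4\eta$. Also $\log L\leq\frac12\log(1+D)\leq\frac12\sqrt D$. Therefore \eqref{eq: jensen L} and \eqref{eq: m6} give
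\[
R\leq\frac{m_4}2+\frac{6m_6}N\log N+\frac\eta2\leq C+C\eta\log N\leq C+CK\sqrt D\,N^{\frac34+\frac1{2k}},
\]
where we used $\log N\leq8N^{1/8}\leq8N^{\frac14-\frac1{2k}}$. This is absorbed by the first two terms of $Ne_N$.

$(ii)$ Let $r=\frac q{q-2}$ and $W=(2C_I+2)^{1/2}\pa{\A_q^P}^{1/(2r)}\geq1$. Then $P_1\leq P_r^{1/r}\leq W^2$, and Lemma \ref{lem: L} gives $L\leq\sqrt N\,W^3$. From \eqref{eq: ball L} and \eqref{eq: jensen} we obtain
\[
S-H_N(F_N)\leq CW\sqrt N,\qquad R\leq\frac{m_4}2\pa{1+\frac3r\log N+2\log W}\leq CWm_4N^{\frac1{4r}}.
\]
Since $\frac1{4r}=\frac14-\frac1{2q}$ and $k>2$, \eqref{eq: m6} now shows that
\[
\Delta\leq CKWN^{\frac34+\frac1k-\frac1{2q}}\leq CKWN^{1-\frac1{2q}+\frac1{2k}}.
\]
The last factor in \eqref{eq: error II} equals $\big(W^{\frac q{q-1}}+2\big)^{\frac q{q-1}}\geq W$, which completes the proof.
\end{proof}

\section{Final Remarks.}\label{sec: final}
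Case $(ii)$ of Theorem \ref{thm: rate} has two hypotheses. For $N\geq4$ either one is enough for a conclusion of the same form.
\begin{itemize}
\item The pole condition can be removed. The proof of Theorem \ref{thm: rate} uses it only to bound $P_1$. Einav observed in the final remarks of \cite{Einav} that this quantity, which corresponds to $q=\infty$, is controlled by the spherical Fisher information, and asked whether it could be used without infinite moment control. Lemma \ref{lem: poles} below gives $P_1\leq3+16C_I$, so it can, for every $k>2$.
\item Alternatively, the Fisher information bound can be removed. For $N\geq3$ we have $\int f_j\log f_j\leq H_N(F_N)+\log\rho(0)$, so $S$ is finite. Lemmas \ref{lem: ball} and \ref{lem: reference} then give, with no regularity assumption,
\[
\sum_{j=1}^N H_N\big(F_j^{(N)}\big)\leq\frac N{N-2}\pa{H_N(F_N)+\frac12\log\frac N2}+\frac{m_4}2\log\pa{eN^3P_1}.
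\]
\end{itemize}

\appendix
\section{A Bound Near The Poles.}
The following estimate is used only in Section \ref{sec: final}.
\begin{lemma}\label{lem: poles}
If $N\geq4$ then $P_1\leq3+16I_N(F_N)/N$.
\end{lemma}
\begin{proof}
Fix $j$ and $\delta>0$. Let $w=1-v^2/N$, $u=-\frac N2\log(w+\delta)$ and $Q=\int\frac{v^2}{w+\delta}f_j\,dv$. Viewing $u$ as a function of $v=v_j$ on the sphere, we have
\[
-\Delta_{\mathbb S}u=\frac{N-1}Nvu'-wu''\geq\frac{N-3}N\,\frac{v^2}{w+\delta}-1,\qquad\abs{\nabla_{\mathbb S}u}^2=w(u')^2\leq\frac{v^2}{w+\delta}.
\]
Integrating by parts against $F_N$ gives
\[
\frac Q4\leq1+\sqrt{I_N(F_N)\,Q}\leq1+\frac Q8+2I_N(F_N),
\]
so $Q\leq8+16I_N(F_N)$. Let $\delta$ go to zero, use $\frac1w=1+\frac{v^2}{Nw}$, and average over $j$.
\end{proof}

\end{document}
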